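\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}

\title{Exponential symmetrization for local and fractional\\ parabolic equations in nonsmooth domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how fast nonnegative solutions of $\partial_tu+(-\Delta)^su=f(t,x,u)$, $0<s\le1$, become symmetric in a bounded Steiner symmetric open set. If $f$ is Lipschitz in $u$, symmetric nonincreasing in $x_1$, and $f(t,x,0)\ge0$, then the ratio of the solution to its reflection tends to $1$ exponentially fast, uniformly up to the boundary. No regularity of the set is required, and the solution may decay to zero or be unbounded in time. For $s=1$ the rate is explicit and depends only on the Lipschitz constant of $f$ and on the width of the set. Examples show that the form of this dependence is optimal, and that for $s<1$ the rate must depend on the shape of the set. The proofs combine moving planes with a Hopf lemma and a boundary Harnack inequality for antisymmetric heat kernels.
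\end{abstract}

\section{Introduction}

This paper concerns the long time behavior of parabolic equations driven by the operator $(-\Delta)^s$ with Fourier symbol $|\xi|^{2s}$, where $s\in(0,1]$.

We write $x=(x_1,x')\in\R\times\R^{n-1}$, with $n\ge1$. Let $\Omega\subset\R^n$ be a nonempty bounded open set which is \emph{Steiner symmetric}, that is,
\begin{equation}\label{steiner}
(\theta x_1,x')\in\Omega\quad\text{for all } x\in\Omega,\ \theta\in[-1,1],
\end{equation}
and let $R:=\sup_\Omega x_1$. We consider the problem
\begin{equation}\label{problem}
\begin{cases}
\partial_tu+(-\Delta)^su=f(t,x,u)&\text{in }\Omega\times(0,t_*),\\
u=0&\text{in }(\R^n\setminus\Omega)\times[0,t_*),
\end{cases}
\end{equation}
with $t_*\le\infty$. The function $f$ is continuous on $[0,t_*)\times\overline\Omega\times[0,\infty)$ and satisfies, for some $L\ge0$ and all $\theta\in[-1,1]$,
\begin{equation}\label{hypf}
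\begin{gathered}
|f(t,x,u)-f(t,x,v)|\le L|u-v|,\qquad f(t,x,0)\ge0,\\
f(t,(\theta x_1,x'),u)\ge f(t,x,u).
\end{gathered}
\end{equation}
A \emph{solution} is a continuous function $u:\R^n\times[0,t_*)\to[0,\infty)$ which satisfies \eqref{problem}, the equation being understood in the sense of distributions. Only the values of $f$ on the range of $u$ matter. Hence bounded solutions are also covered when $f$ is locally Lipschitz in $u$, uniformly in $(t,x)$.

For $s=1$, positive stationary solutions are even in $x_1$ and decreasing in $|x_1|$, by the theorems of Gidas, Ni and Nirenberg \cite{GNN} and Berestycki and Nirenberg \cite{BN}. A solution of \eqref{problem} can be expected to have these properties only in the limit $t\to\infty$. Such asymptotic symmetry was proved by Hess and Pol\'a\v cik \cite{HP} and by Babin \cite{Ba}. The theory for fully nonlinear equations in nonsmooth domains was developed by Babin and Sell \cite{BS}, Pol\'a\v cik \cite{Po} and F\"oldes \cite{Fo}. For $s<1$, asymptotic symmetry is due to Jarohs and Weth \cite{JW}; see also \cite{CWNH}.

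The general theorems are qualitative: they say that the limit profiles of a bounded, equicontinuous solution are symmetric. They also involve supplementary conditions. In \cite{JW}, for instance, $\Omega$ is Lipschitz, and either zero is not a limit profile or every cap $\Omega\cap\{x_1>\mu\}$ has finitely many components. This leaves the following problem: \emph{how fast does an arbitrary solution become symmetric, and on what does the rate depend?} For rates under additional hypotheses we refer to \cite{BS} and to the survey \cite{Po2}. We are not aware of any rate that holds for all domains and all solutions, nor of any rate for the nonlinear fractional problem.

To state our results, let $Q_\mu x:=(2\mu-x_1,x')$ and $H_\mu:=\{x_1>\mu\}$. The \emph{critical value} of the solution at time $t$ is
\begin{equation}\label{deflambda}
\lambda(t):=\min\big\{\lambda\ge0:\ u(Q_\mu x,t)\ge u(x,t)\text{ for all }\mu\ge\lambda,\ x\in H_\mu\big\}\in[0,R].
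\end{equation}
In particular, $u(\cdot,t)$ is nonincreasing in $x_1$ for $x_1\ge\lambda(t)$. For the Laplacian the answer is universal.

\begin{theorem}\label{thm1}
Let $s=1$, assume \eqref{steiner} and \eqref{hypf}, and set
\[
\gamma:=\frac{e^{-6R\sqrt L}}{40R^2},\qquad C_*:=12\,e^{5R\sqrt L},\qquad t_0:=R^2 .
\]
Then every solution of \eqref{problem} satisfies
\begin{equation}\label{main1}
\lambda(t)\le 2Re^{-\gamma t}\qquad\text{for all } t\in[0,t_*),
\end{equation}
and
\begin{equation}\label{main2}
|u(Q_0x,t)-u(x,t)|\le C_*\,e^{-\gamma t}\,\frac{|x_1|}{R}\,u(x,t)\qquad\text{for all } x\in\Omega,\ t\in[t_0,t_*).
\end{equation}
\end{theorem}

The constants do not depend on the dimension, on the shape of $\Omega$ or on the initial datum. Since \eqref{main2} bounds a relative error, it also describes solutions which tend to $0$ or to infinity, and it remains informative in cusps and thin parts of $\Omega$. The exponential dependence of $\gamma$ on $R\sqrt L$ cannot be avoided (Proposition~\ref{propslow}).

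In the fractional case we prove the following.

\begin{theorem}\label{thm2}
Let $s\in(0,1)$ and assume \eqref{steiner} and \eqref{hypf}. There is $C>0$, depending only on $n$, $s$ and $\Omega$, such that every solution of \eqref{problem} satisfies \eqref{main1} and \eqref{main2} with
\[
\gamma:=C^{-1}e^{-48L},\qquad C_*:=Ce^{24L},\qquad t_0:=12.
\]
\end{theorem}

Here too $\Omega$ need not be regular or connected. In contrast with Theorem~\ref{thm1}, however, the rate cannot be bounded from below in terms of $n$, $s$, $R$ and $L$ alone (Proposition~\ref{propthin}).

Letting the initial time tend to $-\infty$ in the two theorems, we obtain a rigidity result with no growth or decay assumption.

\begin{corollary}
Let $s\in(0,1]$, and assume \eqref{steiner} and \eqref{hypf} for $t<0$. Every solution defined for all $t<0$ is even in $x_1$ and nonincreasing in $|x_1|$.
\end{corollary}

Unlike \cite{Po}, we treat only semilinear equations, and unlike \cite{JW} we always require $f(t,x,0)\ge0$. This condition cannot be dropped from Theorem~\ref{thm1}: the function $1+\cos x$ solves $-u''=u-1$ in $(-3\pi,3\pi)$ and violates \eqref{main1}.

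The proofs show that $\lambda(t)$ decreases by a fixed factor in a fixed time. Suppose that the hyperplane is moved from $\lambda(t)$ to $\mu=\lambda(t)-\delta$. A boundary Harnack inequality shows that the resulting error is of order $\delta$. A Hopf lemma shows that the gap between $\Omega$ and its reflection produces a gain of order $\mu$. Both terms are estimated pointwise by multiples of \emph{the same} function, so no compactness argument and no maximum principle in small domains is needed. Elliptic estimates of these two types are combined with moving planes in \cite{CDPPV}, for an overdetermined fractional problem.

Section~\ref{secprel} contains the notation and a comparison principle. The two kernel estimates are proved in Section~\ref{seclocal} for $s=1$ and in Section~\ref{secfrac} for $s<1$. In Section~\ref{secmoving} we prove Theorems~\ref{thm1} and~\ref{thm2}. The examples are in Section~\ref{secexamples}.

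\section{Antisymmetric heat kernels and a comparison principle}\label{secprel}

By \eqref{steiner}, $\Omega=\{|x_1|<b(x')\}$ for a lower semicontinuous function $b$ with values in $[0,R]$. For $\mu\in[0,R)$ we set
\[
\ell(x):=x_1-\mu,\qquad \Omega^\mu:=Q_\mu\Omega=\Omega+2\mu e_1,\qquad \Sigma:=\Omega\cap H_\mu,\qquad \Sigma':=\Omega^\mu\cap H_\mu .
\]
Then $\Sigma=\{0<\ell(x)<b(x')-\mu\}$ and $\Omega^\mu=\{|\ell(x)-\mu|<b(x')\}$. It follows that
\begin{equation}\label{geom}
\{|\ell(x)|<b(x')-\mu\}\subset\Omega^\mu,\qquad\quad \Sigma+\theta e_1\subset\Sigma'\quad\text{for }0\le\theta\le2\mu .
\end{equation}

Let $W$ be the Brownian motion with generator $\Delta$. Let $S$ be an independent $s$-stable subordinator, with $S_t=t$ if $s=1$. The process $X_t:=W_{S_t}$ has generator $-(-\Delta)^s$. For an open set $D$ we denote by $P^D_t$ the semigroup of $X$ killed on leaving $D$, and by $p^D_t$ its kernel.

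Let $\zeta$ be the first time at which $W$ hits $\partial H_\mu$. We set $Z_t:=X_t$ if $S_t<\zeta$. Otherwise $Z_t$ is sent to a cemetery point, at which all functions vanish. By the reflection principle, $Z$ is a Feller process in $H_\mu$ whose semigroup is $e^{-t(-\Delta)^s}$ acting on \emph{antisymmetric} functions, that is, on functions with $v\circ Q_\mu=-v$. For an open set $D\subset H_\mu$ we denote by $A^D_t$ the semigroup of $Z$ killed on leaving $D$, and by $a^D_t$ its kernel.

All kernels are extended by zero outside $D\times D$. On nonnegative functions, both semigroups increase with $D$ and $A_t^D\le P_t^D$, with equality if $s=1$. We write $v^\pm:=\max\{\pm v,0\}$ and $v(t):=v(\cdot,t)$. The standard facts on Feller processes, Brownian bridges and Bessel processes used below can be found in \cite{RY}.

\begin{lemma}\label{lemcomp}
Let $D$ be a bounded open set, and let $v$ be continuous with bounded support in $\R^n\times[0,T]$. Assume that $\partial_tv+(-\Delta)^sv=g$ in $D\times(0,T)$ in the sense of distributions, where $g$ is bounded and continuous and $g\ge-L|v|$.
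\begin{itemize}
\item[(i)] If $v\ge0$, then $v(T)\ge e^{-LT}P_T^Dv(0)$.
\item[(ii)] If $D\subset H_\mu$, $v$ is antisymmetric and $v\ge0$ in $(H_\mu\setminus D)\times[0,T]$, then for $x\in D$
\[
v(x,T)\ge\EE_x\big[e^{-L\tau}v(Z_\tau,T-\tau);\,\tau\le T\big]-e^{LT}A_T^D[v^-(0)](x),
\]
where $\tau$ is the exit time of $Z$ from $D$.
\end{itemize}
\end{lemma}

\begin{proof}
We prove (ii). Set $V_r:=v(Z_{r\wedge\tau},T-r\wedge\tau)$. Then
\[
M_r:=V_r+\int_0^{r\wedge\tau}g(Z_t,T-t)\,dt,\qquad 0\le r\le T,
\]
is a bounded martingale. For smooth $v$ this is Dynkin's formula. In general we mollify $v$ with an even kernel, which preserves antisymmetry. This gives the claim on compact subintervals of $(0,T)$ and for sets $D'\Subset D$. We then exhaust $(0,T)$ and $D$, using the continuity of $v$ and the quasi-left-continuity of $Z$.

Let $E_r:=\exp\big(-L\int_0^{r\wedge\tau}\operatorname{sgn}V_t\,dt\big)$. Since
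\[
d(EV)=E\,dM-E\,(g+L|V|)\,\mathbf 1_{\{r<\tau\}}\,dr,
\]
the process $EV$ is a supermartingale, and $v(x,T)\ge\EE_x[E_TV_T]$. On $\{\tau\le T\}$ we have $V_T\ge0$ and $E_T\ge e^{-L\tau}$. On $\{\tau>T\}$ we have $E_TV_T\ge-e^{LT}v^-(Z_T,0)$. This proves (ii). The same argument with $X$ in place of $Z$ gives (i).
\end{proof}

The next two sections provide $T,\alpha,\beta>0$ such that the following estimates hold \emph{for every} $\mu\in[0,R)$. The first one is the boundary Harnack inequality
\begin{equation}\label{harnack}
a_T^\Sigma(x,y)\le\beta\,\ell(x)\,\ell(y)\,p_T^{\Omega^\mu}(x,z)\qquad\text{if } x,y\in\Sigma,\ \ z'=y',\ \ |\ell(z)|\le\ell(y).
\end{equation}
The second one is the Hopf-type inequality
\begin{equation}\label{hopf}
a_T^{\Sigma'}(x,y)\ge(1+\alpha\mu)\,a_T^\Sigma(x,y)\qquad\text{if } x,y\in\Sigma .
\end{equation}

\section{Boundary Harnack inequality and Hopf lemma for the Laplacian}\label{seclocal}

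In this section $s=1$. With $G(x):=(4\pi T)^{-n/2}e^{-|x|^2/(4T)}$, we have
\begin{equation}\label{bridge}
p_T^D(x,y)=G(x-y)\,\PP\big(\text{the Brownian bridge from $x$ to $y$ in time $T$ stays in $D$}\big).
\end{equation}
Conditioning on the last $n-1$ coordinates of the bridge reduces both estimates to one-dimensional statements. Reductions of this kind were used by Davis \cite{Da} and by Ba\~nuelos and M\'endez-Hern\'andez \cite{BM} to bound spectral gaps of symmetric domains.

\begin{lemma}\label{lemharnack}
For every $T>0$, inequality \eqref{harnack} holds with $\beta=T^{-1}e^{R^2/T}$.
\end{lemma}

\begin{proof}
Let $Y$ be a bridge in $\R^{n-1}$ from $y'$ to $x'$. Let $B$ be a one-dimensional bridge from $\ell(z)$ to $\ell(x)$, and let $\widehat B$ be a bridge from $\ell(y)$ to $\ell(x)$ conditioned to stay positive. We take both independent of $Y$. The bridge from $\ell(y)$ to $\ell(x)$ stays positive with probability $1-e^{-\ell(x)\ell(y)/T}$. Hence \eqref{bridge}, \eqref{geom} and the symmetry of the kernels give
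\begin{align*}
a_T^\Sigma(x,y)&=G(x-y)\big(1-e^{-\ell(x)\ell(y)/T}\big)\,\PP\big(\widehat B<b(Y)-\mu\text{ on }[0,T]\big),\\
p_T^{\Omega^\mu}(x,z)&\ge G(x-z)\,\PP\big(|B|<b(Y)-\mu\text{ on }[0,T]\big).
\end{align*}
Since $z'=y'$ and $|x_1-z_1|<2R$, we have $G(x-y)\le e^{R^2/T}G(x-z)$. It is therefore enough to couple the two bridges so that $|B|\le\widehat B$ on $[0,T]$.

By Tanaka's formula, for $r<T$,
\[
d|B_r|=\frac{\ell(x)\operatorname{sgn}B_r-|B_r|}{T-r}\,dr+\sqrt2\,dN_r+dK_r,
\]
where $N$ is a standard Brownian motion and $K$ is constant on time intervals where $B\ne0$. The process $\widehat B$ is the Doob transform of the bridge by $h(\rho,r)=1-e^{-\rho\,\ell(x)/(T-r)}$, so it solves
\[
d\widehat B_r=\Big(\frac{\ell(x)-\widehat B_r}{T-r}+2\,\partial_\rho\log h(\widehat B_r,r)\Big)dr+\sqrt2\,dN_r .
\]
The drift is locally Lipschitz on $(0,\infty)\times[0,T)$ and the solution stays positive. Thus we can indeed solve this equation with the same $N$.

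On any time interval where $|B|>\widehat B$, the process $K$ is constant. Since $\partial_\rho\log h>0$, the difference $|B|-\widehat B$ is decreasing on such an interval. This difference is continuous and is nonpositive at $r=0$, so it never becomes positive.
\end{proof}

\begin{lemma}\label{lemhopf}
For every $T>0$, inequality \eqref{hopf} holds with $\alpha=R^{-1}e^{-R^2/T}$.
\end{lemma}

\begin{proof}
We may assume $\mu>0$. Let $B$ be the bridge in $\R^n$ from $x$ to $y$, and let $\xi$ be the first coordinate of $B_{T/2}$. The density of $\xi$ is $c_Te^{-(\theta-m)^2/T}$, where $c_T=(\pi T)^{-1/2}$ and $m=(x_1+y_1)/2\in(\mu,R)$. We write
\[
B_r=Y_r+\xi\,\chi(r)\,e_1,\qquad \chi(r):=\frac2T\min\{r,T-r\}\in[0,1].
\]
The covariance of $\xi$ with the first coordinate of $B_r$ is $\min\{r,T-r\}=\chi(r)\operatorname{Var}\xi$. Hence the Gaussian process $Y$ is independent of $\xi$.

We condition on $Y$. Let $J$ be the set of those $\theta\in\R$ for which the path $Y+\theta\chi e_1$ stays in $\Sigma$. Since $\Sigma$ is convex in the direction $e_1$, the set $J$ is an interval. Evaluating the path at $r=T/2$ shows that $J\subset(\mu,R)$. So the conditional probability that $B$ stays in $\Sigma$ is at most $c_TR$, and it is zero if $J=\emptyset$.

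Suppose that $J\ne\emptyset$, and let $\theta\in(\sup J,\ \sup J+\mu)$. Then $\theta\notin J$, and $0<\theta-\theta_0<2\mu$ for some $\theta_0\in J$. By \eqref{geom}, the path $Y+\theta\chi e_1$ stays in $\Sigma'$. Moreover $|\theta-m|<R$. So the conditional probability that $B$ stays in $\Sigma'$ but not in $\Sigma$ is at least $c_T\,\mu\,e^{-R^2/T}=\alpha\mu\,c_TR$.

Averaging over $Y$ and using \eqref{bridge}, we obtain \eqref{hopf}.
\end{proof}

\section{Boundary Harnack inequality and Hopf lemma in the fractional case}\label{secfrac}

Let now $s\in(0,1)$. We use the notation $P_t^D$, $p_t^D$ also in $\R^N$, where $N$ will be $n$ or $n+2$. The kernel $p^D_t$ is symmetric and bounded by $C(N,s)\,t^{-N/(2s)}$. If $D$ is a ball, it is continuous and positive on $(0,\infty)\times D\times D$ (see \cite{CS}).

For a bounded open set $D$ we put $\psi_D:=P_1^D1$. We denote by $\Lambda_D$ the first Dirichlet eigenvalue of $(-\Delta)^s$ in $D$, and by $\varphi_D\ge0$ a corresponding eigenfunction with unit $L^2$ norm. The next lemma is Kulczycki's intrinsic ultracontractivity theorem \cite{Ku}. We include a proof because we need the constant to be uniform.

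\begin{lemma}\label{lemiu}
Let $D\subset\R^N$ be an open set of diameter at most $d$ which contains a ball of radius $2\rho$. There is $C=C(N,s,\rho,d)$ such that, for $t\in[4,12]$ and $x,y\in D$,
\begin{equation}\label{iu}
C^{-1}\psi_D(x)\psi_D(y)\le p_t^D(x,y)\le C\psi_D(x)\psi_D(y),
\end{equation}
and
\begin{equation}\label{iu2}
\Lambda_D\le C,\qquad C^{-1}\psi_D\le\varphi_D\le C\psi_D .
\end{equation}
Moreover, for every bounded open set $D$ and every $t\ge4$,
\begin{equation}\label{iu3}
p_t^D(x,y)\le C(N,s)\,|D|\,\psi_D(x)\psi_D(y).
\end{equation}
\end{lemma}

\begin{proof}
For $t\ge4$ the semigroup property gives $p_{t-2}^D\le|D|\sup p_1^D\,\sup p_{t-3}^D\le C(N,s)|D|$. Writing $P_t^D=P_1^DP_{t-2}^DP_1^D$ we obtain \eqref{iu3}, and with it the upper bound in \eqref{iu}.

In the rest of the proof $c>0$ depends only on $N,s,\rho,d$. Let $B\subset D$ be a ball of radius $2\rho$, and let $K$ be the concentric closed ball of radius $\rho$. Let $\sigma$ be the exit time of $X$ from $D\setminus K$, and let $F:=\{\sigma\le1,\ X_\sigma\in K\}$. From every point of $D$, the process jumps into $K$ at a rate of at least $c(N,s)|K|d^{-N-2s}$. The compensation formula for jumps then gives
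\[
\PP_x(F)\ge c\,\EE_x[\sigma\wedge1]\ge c\,\PP_x(\sigma>1).
\]
Since $\psi_D(x)\le\PP_x(F)+\PP_x(\sigma>1)$, we find $\PP_x(F)\ge c\,\psi_D(x)$.

We have $p_r^B\ge c$ on $K\times K$ for $r\in[1,6]$. The strong Markov property at time $\sigma$ thus yields $p_{t/2}^D(x,z)\ge c\,\psi_D(x)$ for almost every $z\in K$. The lower bound in \eqref{iu} follows from
\[
p_t^D(x,y)\ge\int_Kp_{t/2}^D(x,z)\,p_{t/2}^D(y,z)\,dz.
\]

Finally, $\Lambda_D\le\Lambda_B$. If $\varphi$ is any normalized eigenfunction, with eigenvalue $\Lambda$, then
\begin{equation}\label{eigenbound}
|\varphi|=e^{2\Lambda}|P_1^DP_1^D\varphi|\le e^{2\Lambda}\|P_1^D\varphi\|_\infty\,\psi_D\le C(N,s)\,e^{2\Lambda}\psi_D .
\end{equation}
In particular $\psi_D\ge c\,\varphi_D$. Hence $\varphi_D\ge P_4^D\varphi_D\ge c\,\psi_D\langle\psi_D,\varphi_D\rangle\ge c\,\psi_D$, where $\langle\cdot,\cdot\rangle$ is the $L^2$ product.
\end{proof}

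To apply this lemma to antisymmetric kernels we add two dimensions. This is Bochner's relation, which was used for antisymmetric Harnack inequalities in \cite{DKTV}. Let
\[
\Pi:\R^3\times\R^{n-1}\to\R^n,\qquad \Pi(\eta,x'):=(\mu+|\eta|,x'),
\]
and set $\widetilde D:=\Pi^{-1}(D)$ for open $D\subset H_\mu$. Since $\Pi$ is $1$-Lipschitz, $\widetilde D$ contains a ball of a given radius whenever $D$ does.

The Doob transform by $\ell$ of Brownian motion killed on $\partial H_\mu$ is the image under $\Pi$ of Brownian motion in $\R^{n+2}$. Conditioning on the subordinator, we deduce that $A_t^D(\ell g)(x)=\ell(x)P_t^{\widetilde D}(g\circ\Pi)(\tilde x)$ for $g\ge0$ and any $\tilde x\in\Pi^{-1}(x)$. In terms of kernels,
\begin{equation}\label{lift}
a_t^D(x,y)=\ell(x)\,\ell(y)\int_{\mathbb S^2}p_t^{\widetilde D}\big(\tilde x,(\ell(y)\omega,y')\big)\,d\omega .
\end{equation}
In the next two proofs, $c$ and $C$ denote positive constants which depend only on $n$, $s$ and $\Omega$.

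\begin{lemma}\label{lemharnacks}
Inequality \eqref{harnack} holds with $T=12$ and $\beta=\beta(n,s,\Omega)$.
\end{lemma}

\begin{proof}
Let $D:=\widetilde\Sigma$. The function $\psi_D$ is radial in $\eta$, so $\psi_D=\Psi\circ\Pi$ for some $\Psi$. By \eqref{lift} and \eqref{iu3},
\[
a_{12}^\Sigma(x,y)\le C\,\ell(x)\,\ell(y)\,\Psi(x)\Psi(y).
\]
The map $(\eta,x')\mapsto(\mu+\eta_1,x')$ sends the stable process in $\R^{n+2}$ to the stable process in $\R^n$. By \eqref{geom}, it sends $D$ into $\Omega^\mu$. Since $z'=y'$ and $|\ell(z)|\le\ell(y)$, it sends some point of $\Pi^{-1}(y)$ to $z$. Therefore $\Psi(y)\le\psi_{\Omega^\mu}(z)$, and in the same way $\Psi(x)\le\psi_{\Omega^\mu}(x)$. We conclude by the lower bound in \eqref{iu} for $\Omega^\mu$, which is a translate of $\Omega$.
\end{proof}

\begin{lemma}\label{lemhopfs}
Inequality \eqref{hopf} holds with $T=12$ and $\alpha=\alpha(n,s,\Omega)>0$.
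\end{lemma}

\begin{proof}
Let $D:=\widetilde\Sigma$ and $D':=\widetilde{\Sigma'}$, so that $D\subset D'$ and $\psi_D\le\psi_{D'}$. By \eqref{lift} it suffices to prove that
\begin{equation}\label{goal}
p_{12}^{D'}\ge(1+c\mu)\,p_{12}^D .
\end{equation}
The diameter of $D'$ is bounded independently of $\mu$. Moreover $\Sigma'\supset(\Omega\cap H_0)+2\mu e_1$ contains a ball of fixed radius. Hence Lemma~\ref{lemiu} applies to $D'$ with a constant independent of $\mu$.

\medskip
\textbf{Case 1: $\mu$ is close to $R$.} By \eqref{iu3} for $D$ and \eqref{iu} for $D'$ we have $p_{12}^D\le C|D|\,p_{12}^{D'}$. Since $|D|\to0$ as $\mu\to R$, there is $\mu_0\in(0,R)$, depending only on $n,s,\Omega$, such that $p_{12}^{D'}\ge2p_{12}^D$ for $\mu\ge\mu_0$. This gives \eqref{goal} for these values of $\mu$.

\medskip
\textbf{Case 2: $\mu\le\mu_0$.} Now $\Sigma\supset\Omega\cap H_{\mu_0}\neq\emptyset$, so Lemma~\ref{lemiu} applies uniformly to $D$ as well. We first show that
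\begin{equation}\label{gap}
\Lambda_D-\Lambda_{D'}\ge c\mu .
\end{equation}
Let $\theta:=1+\mu/R$. By \eqref{geom}, the map $(\eta,x')\mapsto(\theta\eta,x')$ sends $D$ into $D'$. We can thus use $\varphi_D(\eta/\theta,x')$ as a test function for $\Lambda_{D'}$. Write $\xi=(\xi_\eta,\xi')$ and use the unitary Fourier transform. By the concavity of $r\mapsto r^s$,
\[
\Lambda_{D'}\le\int\big(\theta^{-2}|\xi_\eta|^2+|\xi'|^2\big)^s|\widehat\varphi_D|^2\,d\xi
\le\Lambda_D-s(1-\theta^{-2})\int|\xi_\eta|^2|\xi|^{2s-2}|\widehat\varphi_D|^2\,d\xi .
\]
The probability measure $|\widehat\varphi_D|^2d\xi$ gives mass at most $\Lambda_DM^{-2s}$ to $\{|\xi|>M\}$, and its density is at most $|D|$. So there are $M,\varepsilon>0$, independent of $\mu$, such that it gives mass at least $1/2$ to $\{|\xi|\le M,\ |\xi_\eta|\ge\varepsilon\}$. The last integral is then at least $\varepsilon^2M^{2s-2}/2$. Since $1-\theta^{-2}\ge\mu/(2R)$, this proves \eqref{gap}.

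The operator $P_4^{D'}-P_4^D$ has a nonnegative kernel. Also, $\varphi_{D'}\ge c\,\varphi_D$ by \eqref{iu2}. Using \eqref{iu2} and \eqref{gap} we obtain
\[
\big\langle\psi_D,(P_4^{D'}-P_4^D)\psi_{D'}\big\rangle\ge c\,\big\langle\varphi_D,(P_4^{D'}-P_4^D)\varphi_{D'}\big\rangle
=c\,\big(e^{-4\Lambda_{D'}}-e^{-4\Lambda_D}\big)\langle\varphi_D,\varphi_{D'}\rangle\ge c\mu .
\]
In the sense of kernels, $P_{12}^{D'}-P_{12}^D\ge P_4^D(P_4^{D'}-P_4^D)P_4^{D'}$. Hence \eqref{iu} gives
\[
p_{12}^{D'}(x,y)-p_{12}^D(x,y)\ge c\mu\,\psi_D(x)\psi_{D'}(y)\ge c\mu\,p_{12}^D(x,y),
\]
which is \eqref{goal}.
\end{proof}

\section{Moving planes method and symmetrization results}\label{secmoving}

Let $s\in(0,1]$, and let $T,\alpha,\beta$ be such that \eqref{harnack} and \eqref{hopf} hold for all $\mu\in[0,R)$. All times below are smaller than $t_*$. Given a solution $u$ and $\mu\in[0,R)$, we set
\[
U(x,t):=u(Q_\mu x,t),\qquad w:=U-u .
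\]
By \eqref{hypf}, $\partial_tU+(-\Delta)^sU\ge-LU$ in $\Omega^\mu$. Lemma~\ref{lemcomp}(i) gives
\begin{equation}\label{Ulower}
U(t+r)\ge e^{-Lr}P_r^{\Omega^\mu}U(t)\qquad\text{for } r\ge0 .
\end{equation}
The function $w$ is antisymmetric, and $w=U\ge0$ in $H_\mu\setminus\Sigma$. For $x\in\Sigma$ we have $|2\mu-x_1|\le x_1$, so
\[
\partial_tw+(-\Delta)^sw=f(t,Q_\mu x,U)-f(t,x,u)\ge f(t,x,U)-f(t,x,u)\ge-L|w| .
\]
Thus Lemma~\ref{lemcomp}(ii) applies to $w$ in $\Sigma$. In particular,
\begin{equation}\label{wminus}
w^-(t+r)\le e^{Lr}A_r^\Sigma[w^-(t)]\qquad\text{in }H_\mu,
\end{equation}
which shows that $\lambda(t)$ is nonincreasing.

We first estimate the error made by moving the hyperplane beyond the critical position.

\begin{lemma}\label{lemerror}
Let $\mu\le\lambda(t)$ and $\delta:=\lambda(t)-\mu$. Then
\[
A_T^\Sigma[w^-(t)]\le2\beta\delta\,\ell\;P_T^{\Omega^\mu}U(t)\qquad\text{in }\Sigma .
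\]
\end{lemma}

\begin{proof}
Fix $x\in\Sigma$ and $y'\in\R^{n-1}$, and let $\phi(r):=u((\mu+r,y'),t)$ for $r\in\R$. By \eqref{deflambda}, $\phi(r_1)\ge\phi(r_2)$ whenever $r_1\le r_2$ and $r_1+r_2\ge2\delta$. For $r\ge0$, both $\phi(r)$ and $\phi(-r)$ are therefore at least $\phi(r+2\delta)$. Hence
\[
w^-((\mu+r,y'),t)=\big(\phi(r)-\phi(-r)\big)^+\le\phi(r)-\phi(r+2\delta).
\]
For $r\ge0$ we define
\[
m(r):=\inf_{|\rho|\le r}p_T^{\Omega^\mu}\big(x,(\mu+\rho,y')\big).
\]
This function is nonnegative and nonincreasing. By \eqref{harnack} and a change of variable,
\begin{align*}
\int_0^\infty a_T^\Sigma\big(x,(\mu+r,y')\big)\,&w^-((\mu+r,y'),t)\,dr
\le\beta\ell(x)\int_0^\infty r\,m(r)\big(\phi(r)-\phi(r+2\delta)\big)\,dr\\
&=\beta\ell(x)\int_0^\infty\Big(r\,m(r)-(r-2\delta)^+\,m\big((r-2\delta)^+\big)\Big)\phi(r)\,dr\\
&\le2\beta\delta\,\ell(x)\int_0^\infty m(r)\,\phi(r)\,dr .
\end{align*}
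Now $\phi(r)=U((\mu-r,y'),t)$ and $m(r)\le p_T^{\Omega^\mu}(x,(\mu-r,y'))$. Integrating in $y'$ gives the claim.
\end{proof}

If $\delta$ is a small multiple of $\mu$, this error is outweighed by the values of $w$ outside $\Omega$.

\begin{proposition}\label{propstep}
Let $0<\kappa\le\dfrac{\alpha\,e^{-4LT}}{2\beta R}$. Then $\lambda(t+2T)\le\dfrac{\lambda(t)}{1+\kappa}$.
\end{proposition}

\begin{proof}
We may assume $t=0$. Since $\lambda$ is nonincreasing, it suffices to show that $w(2T)\ge0$ in $\Sigma$ when $\lambda(0)/(1+\kappa)\le\mu<\lambda(0)$. For such $\mu$ we have $\delta:=\lambda(0)-\mu\le\kappa\mu$. We set $\Phi:=P_T^{\Omega^\mu}U(0)$.

Let $x\in\Sigma$, and let $\tau$ be the exit time of $Z$ from $\Sigma$. We apply Lemma~\ref{lemcomp}(ii) on $[T,2T]$. Since $w=U$ in $H_\mu\setminus\Sigma$, we get
\begin{equation}\label{twoterms}
w(x,2T)\ge\EE_x\big[e^{-L\tau}U(Z_\tau,2T-\tau);\,\tau\le T\big]-e^{LT}A_T^\Sigma[w^-(T)](x).
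\end{equation}
By \eqref{Ulower} and the inclusion $\Sigma'\subset\Omega^\mu$, we have $U(2T-r)\ge e^{-L(T-r)}A_{T-r}^{\Sigma'}U(T)$ for $0\le r\le T$. We now use the strong Markov property, then \eqref{hopf}, and then \eqref{Ulower} again. The first term in \eqref{twoterms} is at least
\begin{align*}
e^{-LT}\,\EE_x\big[A_{T-\tau}^{\Sigma'}[U(T)](Z_\tau);\,\tau\le T\big]
&=e^{-LT}\big(A_T^{\Sigma'}-A_T^\Sigma\big)[U(T)](x)\\
&\ge\alpha\mu\,e^{-LT}A_T^\Sigma[U(T)](x)\ge\alpha\mu\,e^{-2LT}A_T^\Sigma\Phi(x).
\end{align*}
For the second term, \eqref{wminus} and Lemma~\ref{lemerror} give $w^-(T)\le2\beta\delta R\,e^{LT}\Phi$ in $\Sigma$. Altogether,
\[
w(x,2T)\ge\big(\alpha\mu\,e^{-2LT}-2\beta\delta R\,e^{2LT}\big)\,A_T^\Sigma\Phi(x)\ge0,
\]
because $\delta\le\kappa\mu$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
Let
\[
\kappa:=\min\Big\{\frac12,\ \frac{\alpha\,e^{-4LT}}{2\beta R}\Big\},\qquad 0<\gamma\le\frac{2\kappa}{5T}.
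\]
Since $\log(1+\kappa)\ge4\kappa/5\ge2T\gamma$, Proposition~\ref{propstep} and the monotonicity of $\lambda$ give
\[
\lambda(t)\le R\,(1+\kappa)^{1-t/(2T)}\le2Re^{-\gamma t},
\]
which is \eqref{main1}.

Next we take $\mu=0$ and $t\ge T$. We use \eqref{wminus}, Lemma~\ref{lemerror} at time $t-T$, and \eqref{Ulower}. For $x\in\Omega\cap H_0$ this yields
\[
u(x,t)-u(Q_0x,t)\le2\beta e^{2LT}\lambda(t-T)\,x_1\,u(Q_0x,t)\le4\beta Re^{2LT}e^{-\gamma(t-T)}\,x_1\,u(Q_0x,t).
\]
By \eqref{hypf}, $f$ is even in $x_1$, so $u(Q_0x,t)$ is also a solution. The same bound therefore holds with $u(x,t)$ and $u(Q_0x,t)$ exchanged. Hence, for $x\in\Omega$ and $t\ge T$,
\begin{equation}\label{final}
|u(Q_0x,t)-u(x,t)|\le4\beta R^2e^{2LT+\gamma T}\,e^{-\gamma t}\,\frac{|x_1|}R\,\min\{u(x,t),u(Q_0x,t)\}.
\end{equation}

If $s<1$, we take $T=12$ and the constants of Lemmas~\ref{lemharnacks} and~\ref{lemhopfs}. Since $\gamma T\le1/5$, Theorem~\ref{thm2} follows.

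If $s=1$, we set $\nu:=R\sqrt{2L}$ and $T:=R^2/(1+\nu)$. Then $T\le R^2$ and $2LT\le\nu$. By Lemmas~\ref{lemharnack} and~\ref{lemhopf},
\[
\kappa=\frac T{2R^2}\,e^{-4LT-2R^2/T},\qquad\quad \frac{2\kappa}{5T}\ge\frac{e^{-2-4\nu}}{5R^2}\ge\frac{e^{-6R\sqrt L}}{40R^2}.
\]
So the value of $\gamma$ in Theorem~\ref{thm1} is admissible, and it satisfies $\gamma T\le1/40$. The constant in \eqref{final} is then at most
\[
4(1+\nu)\,e^{1+2\nu+1/40}\le12\,e^{3\nu}\le12\,e^{5R\sqrt L}.
\]
This proves Theorem~\ref{thm1}.
\end{proof}

\section{On the dependence of the rate on the data}\label{secexamples}

No rate faster than exponential is possible, even for the heat equation in $(-R,R)$. Indeed, the relative asymmetry of the nonnegative solution
\[
e^{-\pi^2t/(4R^2)}\cos\frac{\pi x}{2R}+\frac12\,e^{-\pi^2t/R^2}\sin\frac{\pi x}R
\]
is of exact order $e^{-3\pi^2t/(4R^2)}$.

We show next that $\gamma$ must be exponentially small in $R\sqrt L$. By scaling we can take $L=1$. The example rests on the slow motion of transition layers \cite{CP}, and uses a subsolution of Fife--McLeod type \cite{FM}.

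\begin{proposition}\label{propslow}
Let $s=n=1$ and $\Omega=(-R,R)$, with $R\ge96$. There are a function $f=f(u)$ satisfying \eqref{hypf} with $L=1$ and a global solution of \eqref{problem} such that $\lambda(t)\ge R/8$ for $0\le t\le e^{R/8}$. Consequently, \eqref{main1} can hold only if $\gamma\le e^{-R/8}\log16$.
\end{proposition}

\begin{proof}
Let $f(r):=r(1-r)(2r-1)$ on $[0,1]$ and $f(r):=1-r$ for $r\ge1$. On $[0,1]$ we have $f'(r)=6r(1-r)-1\in[-1,1/2]$ and $|f''|\le6$. The function $q(x):=1/(1+e^{-x})$ satisfies $q'=q(1-q)$ and $q''+f(q)=0$.

Let $\varepsilon:=e^{-R/8}$. For $0\le t\le1/\varepsilon$ we set $d(t):=R/8+12\varepsilon t\le R/4$ and
\[
q_1:=q(x-d(t)),\qquad q_2:=q(R-d(t)-x),\qquad v:=q_1+q_2-1-\varepsilon .
\]
We claim that $v$ is a subsolution where it is positive. Since $v$ is invariant under $x\mapsto R-x$, we may assume $x\le R/2$. Then $f(q_2)\le1-q_2\le\varepsilon^2$, and $v=q_1-\theta$ with $\theta\in[\varepsilon,2\varepsilon]$. Therefore
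\begin{align*}
\partial_tv-\partial_x^2v-f(v)&\le-12\varepsilon\,q_1(1-q_1)+f(q_1)-f(q_1-\theta)+\varepsilon^2\\
&\le-12\varepsilon\,q_1(1-q_1)+\theta\big(6q_1(1-q_1)-1\big)+3\theta^2+\varepsilon^2\le-\varepsilon+13\varepsilon^2<0 .
\end{align*}
Moreover $v\le0$ at $x=\pm R$, and $v\le q$.

Let $u$ be the solution with initial datum $v^+(\cdot,0)$. By comparison, $v^+\le u\le q$ for $t\le1/\varepsilon$. Thus
\[
u(R/2,t)\ge1-\varepsilon-2\varepsilon^2>q(-R/4)\ge u(-R/4,t).
\]
Since $Q_{R/8}(R/2)=-R/4$, we conclude that $\lambda(t)\ge R/8$.
\end{proof}

Finally, we show that the rate in Theorem~\ref{thm2} has to depend on the shape of $\Omega$. The reason is that thin rectangles have a small fractional spectral gap; see \cite{DK} for sharp bounds. We give a direct argument for the odd part of the spectrum, which is what we need.

\begin{proposition}\label{propthin}
Let $s\in(0,1)$, $f\equiv0$, $t_*=\infty$ and $\Omega_\varepsilon:=(-1,1)\times(-\varepsilon,\varepsilon)\subset\R^2$. Suppose that \eqref{main2} holds for all solutions in $\Omega_\varepsilon$, with $\gamma=\gamma_\varepsilon>0$ and with some $C_*$ and $t_0$ which may depend on $\varepsilon$. Then $\gamma_\varepsilon\to0$ as $\varepsilon\to0$.
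\end{proposition}

\begin{proof}
Let $\mathcal E$ be the quadratic form of $(-\Delta)^s$, and write $\Lambda$, $\varphi$ for $\Lambda_{\Omega_\varepsilon}$, $\varphi_{\Omega_\varepsilon}$. We fix finitely many smooth functions $\chi_j(x_1)\ge0$, each supported in an interval of length $1/2$, with $\sum_j\chi_j^2=1$ on $[-1,1]$. Expanding the squares,
\begin{align*}
\sum_j\mathcal E(\chi_j\varphi)-\Lambda&=c(s)\iint\frac{\sum_j(\chi_j(x_1)-\chi_j(y_1))^2}{|x-y|^{2+2s}}\,\varphi(x)\varphi(y)\,dx\,dy\\
&\le C\sup_x\int_{\Omega_\varepsilon}\frac{dy}{|x-y|^{2s}}=o(1)
\end{align*}
as $\varepsilon\to0$. So one of the functions $\chi_j\varphi$ has Rayleigh quotient at most $\Lambda+o(1)$. We normalize it in $L^2$ and translate it in the direction $e_1$, to obtain a function $v$ supported in $\{1/4\le x_1\le3/4\}$.

The interaction between $v$ and $v\circ Q_0$ is at most $C\|v\|_{L^1}^2\le C|\Omega_\varepsilon|$ in absolute value. Hence the odd function $v-v\circ Q_0$ has Rayleigh quotient at most $\Lambda+o(1)$. It follows that there is an eigenfunction $\varphi_*$, odd in $x_1$, whose eigenvalue satisfies $\Lambda\le\Lambda_*\le\Lambda+o(1)$.

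By \eqref{eigenbound} and \eqref{iu2}, we can multiply $\varphi_*$ by a constant so that $|\varphi_*|\le\varphi$. Both eigenfunctions are continuous in $\R^2$, because $\Omega_\varepsilon$ satisfies the exterior cone condition. Then $u:=e^{-\Lambda t}\varphi+e^{-\Lambda_*t}\varphi_*$ is a solution, and
\[
\frac{|u(Q_0x,t)-u(x,t)|}{u(x,t)}\ge e^{-(\Lambda_*-\Lambda)t}\,\frac{|\varphi_*(x)|}{\varphi(x)}
\]
wherever $u>0$. Letting $t\to\infty$ at a point where $\varphi_*>0$ gives $\gamma_\varepsilon\le\Lambda_*-\Lambda=o(1)$.
\end{proof}

\end{document}
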